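# Uniform mean-field reduction of trapped Bose-Einstein condensates with higher order interactions to one and two dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive one- and two-dimensional mean-field equations for trapped Bose-Einstein condensates (BECs) with higher order interaction (HOI), without assuming that the wave function factorizes. They reproduce the three-dimensional ground state energy with relative error at most $C\gamma^{-2}$, where $\gamma$ is the ratio of the tight to the loose trap frequency. The constant is independent of both interaction strengths, and the exponent is optimal. For a cigar-shaped BEC we prove that the ground state stays a fixed distance from all product states as $\gamma\to\infty$. The effective nonlinearity is $|\phi|^{2/3}\phi$, and the condensate is longer by the factor $(112/15)^{1/7}$ than the cubic equation of Ruan, Cai and Bao predicts. We also show that three-dimensional solutions, as long as they exist, follow the one-dimensional Euler equations with adiabatic exponent $4/3$. For a pancake-shaped BEC, the energy error of the Gaussian reduction diverges, while ours tends to zero.

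## I. Introduction

The Gross-Pitaevskii equation (GPE) describes a dilute BEC through a contact interaction. At high density or under tight confinement, the effective range of the interaction also matters. Its leading effect is a density-gradient term, the HOI, which gives the modified GPE (MGPE) [1]. The Thomas-Fermi (TF) profile of the MGPE in an isotropic trap was found in [2]. Existence, uniqueness and TF limits of ground states in a fixed trap were proved in [3].

For strongly anisotropic traps, reduced equations have been obtained by writing the wave function as a product of a transverse and a longitudinal factor. Early work used a Gaussian transverse factor; see, e.g., [4]. Ruan, Cai and Bao [5] observed that the HOI overwhelms the transverse kinetic energy in a cigar-shaped trap. They replaced the Gaussian by a TF profile and obtained a one-dimensional (1D) equation dominated by a cubic term. For a pancake-shaped trap they kept the Gaussian. Their derivation checks the consistency of scalings but assumes the product form. It remains the reference for this reduction in recent work [6], and we know of no error estimate for it.

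More is known for the GPE without HOI. Product reductions have been proved when the interaction energy is small compared with the transverse level spacing [7,8]. Beyond that regime, a transverse profile that adjusts to the local density has been used on physical grounds [9–11], and deviations from a product state have been computed perturbatively [12].

In this paper, we apply the locally adjusted profile of [9,11] to the MGPE and prove a sharp error bound that is uniform in all interaction parameters. The main new ingredient is an inequality that bounds the cost of changing the transverse profile by the change of the transverse chemical potential. We then analyze the limits considered in [5]. The scaling exponents found there for the cigar are correct, but the profile, the constants and the nonlinearity are not.

Section II introduces the model, and Sec. III gives the reduced equations with their error bound. Sections IV and V treat the quasi-1D and quasi-2D limits, and Sec. VI concludes. All proofs are in Appendices A–E.

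## II. 3D modified GPE

In dimensionless form the MGPE is
$$
i\partial_t\psi=\Big[-\tfrac12\nabla^2+V+\beta|\psi|^2-\delta\nabla^2|\psi|^2\Big]\psi,\qquad \|\psi\|=1, \tag{1}
$$
where $\|\cdot\|$ is the $L^2$ norm. We assume $\beta\ge0$ and $\delta>0$ throughout.

Let $y\in\mathbb R^k$ denote the tight directions and $z\in\mathbb R^{3-k}$ the loose ones. Thus $k=2$ is a cigar and $k=1$ is a pancake. The trap is
$$
V=W(y)+U(z),\qquad W=\tfrac12\gamma^2|y|^2. \tag{2}
$$
The function $U\ge0$ is smooth, tends to infinity as $|z|\to\infty$, and has Hessian at most $\Lambda$ times the identity. The harmonic trap $U=|z|^2/2$ has $\Lambda=1$, and an optical lattice may be added. (For the pancake, our $\gamma$ is the reciprocal of the $\gamma$ in [5].)

Ground states minimize
$$
E[\rho]=\int\Big[\tfrac12|\nabla\sqrt\rho|^2+V\rho+\tfrac\beta2\rho^2+\tfrac\delta2|\nabla\rho|^2\Big] \tag{3}
$$
over probability densities. We use the following result of [3, Sec. 2]. In dimensions one to three, for a smooth confining $V\ge0$, the minimizer exists and is unique, and its square root is smooth, decays exponentially and solves the stationary MGPE. It is positive by the strong maximum principle.

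We write $\rho_g$ and $E_g$ for the 3D minimizer and its energy. Densities are compared in the energy distance
$$
D(\sigma|\rho)=\tfrac12\int\rho\,\big|\nabla\sqrt{\sigma/\rho}\big|^2+\tfrac\beta2\|\sigma-\rho\|^2+\tfrac\delta2\|\nabla(\sigma-\rho)\|^2. \tag{4}
$$

## III. Mean-field equations in one and two dimensions

Let $E_\perp$ be the functional (3) on $\mathbb R^k$ with potential $W$. Define
$$
e(n)=\min\Big\{E_\perp[\sigma]:\ \sigma\ge0,\ \int\sigma\,dy=n\Big\},\qquad \mu(n)=e'(n), \tag{5}
$$
and let $\sigma_n$ be the minimizer. Finding it is a radial ODE problem that does not involve $U$.

The reduced equation and its energy are
$$
i\partial_t\phi=\Big[-\tfrac12\nabla_z^2+U(z)+\mu(|\phi|^2)\Big]\phi, \tag{6}
$$
$$
E_{\rm red}[n]=\int\Big[\tfrac12|\nabla\sqrt n|^2+Un+e(n)\Big]dz,\qquad n=|\phi|^2. \tag{7}
$$
The HOI enters only through $\mu$, so (6) is semilinear. Let $n_*$ be the minimizer of (7) with unit mass and $E_*$ its energy. The corresponding 3D density is
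$$
\rho_*(y,z)=\sigma_{n_*(z)}(y). \tag{8}
$$

**Theorem 1.** *There is an absolute constant $C$ such that, for $k=1,2$, all $\beta\ge0$, $\delta>0$, $\gamma>0$, and all $U$ as above,*
$$
\frac\delta2\|\nabla_z\rho_g\|^2\le E_g-E_*\le \frac{C\Lambda}{\gamma^2}E_*, \tag{9}
$$
$$
D(\rho_*|\rho_g)\le\frac{C\Lambda}{\gamma^2}E_*. \tag{10}
$$

No relation between $\beta$, $\delta$ and $\gamma$ is required. The theorem therefore covers the Gaussian regime, the TF regimes dominated by either interaction, and all crossovers between them. It also covers the edge of the cloud, where the transverse profile changes character. Theorem 2(c) below shows that the power $\gamma^{-2}$ cannot be improved.

## IV. Quasi-1D BEC with HOI

Take $k=2$ and $U=z^2/2$, fix $\beta$ and $\delta$, and let $\gamma\to\infty$. This is the limit studied in [5]. Constants may now depend on $\beta$ and $\delta$. Set
$$
\ell=\Big(\frac{105\,\delta\gamma^4}{8\pi}\Big)^{1/7},\qquad Y=\frac{\gamma y}{\ell},\qquad Z=\frac z\ell,\qquad \psi=\frac{\gamma}{\ell^{3/2}}\Psi,\qquad \varrho=|\Psi|^2. \tag{11}
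$$
For real $A$, write $A_\pm=\max(\pm A,0)$ and define
$$
\varrho_A(Y)=\frac{105}{64\pi}\Big(A-\frac{|Y|^2}2\Big)_+^2,\qquad n_A=\int\varrho_A\,dY=\frac{35}{32}A_+^3,\qquad p_A=\frac{35}{256}A_+^4. \tag{12}
$$

### A. Thomas-Fermi ground state

Let $\varrho_0$ be $\varrho_A$ with $A=1-Z^2$, and let $\varrho_g$ be the rescaled ground state density.

**Theorem 2.** *As $\gamma\to\infty$, the following hold.*

*(a) $\|\varrho_g-\varrho_0\|_{L^1}\le C\gamma^{-1/7}$, and*
$$
E_g=\frac7{18}\ell^2+\frac{7\gamma^2}{4\ell^2}+o(\gamma^{6/7}). \tag{13}
$$

*(b) There is $c>0$ such that, for large $\gamma$, every product probability density $\rho=\sigma(y)n(z)$ satisfies $\|\rho-\rho_g\|_{L^1}\ge c$ and $E[\rho]\ge(1+c)E_g$.*

*(c) $\liminf\gamma^2(E_g-E_*)/E_*\ge2/7$.*

By (b), no choice of frozen transverse state is asymptotically exact. By (9), the absolute energy error of (6) is $O(\gamma^{-6/7})$, although $E_g$ grows like $\gamma^{8/7}$.

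The limiting line density is $\frac{35}{32\ell}(1-z^2/\ell^2)_+^3$. Reference [5] predicts instead a parabola of half-length $z^*\simeq\frac12(225\delta\gamma^4/\pi)^{1/7}$, so
$$
\ell/z^*\to(112/15)^{1/7}\approx1.33 .
$$
Its leading energy, $\frac78\big(81\delta^2\gamma^8/(125\pi^2)\big)^{1/7}$, exceeds the true one by about $1.3\%$.

The nonlinearity becomes explicit in this limit. With $S=\big(96\delta n/(\pi\gamma^2)\big)^{1/3}$, Appendix C gives
$$
0\le e(n)-\frac34\Big(\frac{3\delta\gamma^4}{2\pi}\Big)^{1/3}n^{4/3}\le\frac{3n}S+\frac{9\beta n^2}{10\pi S}. \tag{14}
$$
At the densities $n\sim1/\ell$ of the cloud, the right side has relative size $\gamma^{-2/7}$. To leading order, (6) is therefore
$$
i\partial_t\phi=-\tfrac12\partial_{zz}\phi+\tfrac12z^2\phi+\Big(\frac{3\delta\gamma^4}{2\pi}\Big)^{1/3}|\phi|^{2/3}\phi. \tag{15}
$$

### B. Axial dynamics

In the variables (11), Eq. (1) reads
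$$
i\varepsilon h\,\partial_t\Psi=\Big[-\tfrac{h^2}2\nabla_\varepsilon^2+\tfrac12(|Y|^2+Z^2)+b\varrho-\kappa\nabla_\varepsilon^2\varrho\Big]\Psi, \tag{16}
$$
where
$$
\nabla_\varepsilon=(\nabla_Y,\varepsilon\partial_Z),\quad \varepsilon=\frac1\gamma,\quad h=\frac\gamma{\ell^2}\propto\gamma^{-1/7},\quad b=\frac{\beta\gamma^2}{\ell^5}=O(\gamma^{-6/7}),\quad \kappa=\frac{8\pi}{105}.
$$
Its energy, equal to the original one divided by $\ell^2$, is denoted by $\mathcal E$. Its current is $J=(J_Y,J_Z)=h\,\mathrm{Im}(\bar\Psi\nabla_\varepsilon\Psi)$.

The hydrodynamic form of (15), without quantum pressure, is the Euler system with density $n_A$, velocity $v$ and pressure $p_A\propto n_A^{4/3}$:
$$
A_t+vA_Z+\tfrac13Av_Z=0,\qquad v_t+vv_Z+\tfrac12A_Z+Z=0. \tag{17}
$$
Let $A,v$ be smooth on $\mathbb R\times[0,T]$ and solve (17) where $A\ge0$. Assume $\int n_A\,dZ=1$, and $A_Z\ne0$ where $A=0$. Values outside the cloud have no physical meaning, and we take $v=0$ and $A=1-Z^2$ for large $|Z|$.

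Put $g_A=\frac12(|Y|^2-A)$ where $\varrho_A=0$, and $g_A=0$ elsewhere. The transverse excess energy and the modulated energy are
$$
G=\int\Big[\tfrac\kappa2|\nabla_Y(\varrho-\varrho_A)|^2+g_A\varrho\Big]dY, \tag{18}
$$
$$
\mathcal H=\int G\,dZ+\frac12\int\Big[|(\varepsilon h\partial_Z-iv)\Psi|^2+h^2|\nabla_Y\Psi|^2+\kappa\varepsilon^2|\partial_Z\varrho|^2+b\varrho^2\Big]. \tag{19}
$$

**Theorem 3.** *Let $\Psi$ be a normalized solution of (16) on $[0,T']\subset[0,T]$. Suppose that it obeys the local mass and momentum balance laws (D1), and that $\mathcal E(t)\le\mathcal E(0)$. These conditions hold for smooth, rapidly decaying solutions. If $\gamma$ is large and $\mathcal H(0)\le1$, then on $[0,T']$*
$$
\|\varrho-\varrho_A\|_{L^1}^2+\|J_Z-\varrho v\|_{L^1}^2+\mathcal H(t)\le C\big(\mathcal H(0)+\gamma^{-3/10}\big), \tag{20}
$$
*with $C$ independent of $\gamma$, $T'$ and $\Psi$.*

This is an a priori estimate. We do not prove that solutions of the quasilinear equation (1) exist on a time interval independent of $\gamma$.

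As an example, prepare the ground state for axial frequency $\omega$ and switch that frequency to $1$ at $t=0$. As in the scaling solutions of [13], system (17) is solved by $A=\lambda^{-1/3}(1-Z^2/\lambda^2)$ and $v=Z\dot\lambda/\lambda$, modified outside the cloud as above, where
$$
\ddot\lambda+\lambda=\lambda^{-4/3},\qquad \lambda(0)=\omega^{-6/7},\qquad \dot\lambda(0)=0. \tag{21}
$$
Here $\mathcal H(0)=O(\gamma^{-2/7})$ (Appendix C), so (20) bounds the density error by $C\gamma^{-1/7}$. Small oscillations of (21) have frequency $\sqrt{7/3}$. A cubic 1D equation in its TF regime gives $\sqrt3$ [9].

## V. Quasi-2D BEC with HOI

Take $k=1$ and $U=|z|^2/2$, and again fix $\beta$ and $\delta$. The Gaussian reduction of [5] gives the energy
$$
E_G=\frac\gamma2+\min_{\int n=1}\int\Big[\tfrac12|\nabla\sqrt n|^2+Un+\tfrac{\beta_2}2n^2+\tfrac{\delta_2}2|\nabla n|^2\Big]dz, \tag{22}
$$
with $\beta_2=(\beta+\delta\gamma)\sqrt{\gamma/2\pi}$ and $\delta_2=\delta\sqrt{\gamma/2\pi}$.

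**Theorem 4.** *For large $\gamma$,*
$$
E_G-E_g\ge c\,\gamma^{1/2},\qquad 0\le E_g-E_*\le C\gamma^{-1},
$$
*where $c,C>0$ depend only on $\beta$ and $\delta$.*

Unlike in the cigar case, this does not contradict the leading-order description in [5], whose interaction energy is of order $\gamma^{3/4}$. The Gaussian error nevertheless diverges in units of the radial trap frequency, and (6) removes it.

## VI. Conclusion

Equation (6) gives the ground state energy of the 3D MGPE with optimal relative error $O(\gamma^{-2})$, uniformly in the repulsive contact and higher order interactions. In a tight cigar the transverse width varies along the axis at leading order. This changes the nonlinearity, the density profile and the breathing frequency from those of the product reduction. Our dynamical estimate concerns fixed $\beta$ and $\delta$. A version uniform in these parameters, and the case $\beta<0$, are not treated here.

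## Appendix A: The transverse problem

In Appendices A and B, $C$ and $c$ are positive absolute constants.

We begin with a consequence of convexity. Let $\rho>0$ minimize a functional of type (3), possibly with a linear term added, over a convex class containing $\sigma$. Its integrand $F$ is convex in $(\rho,\nabla\rho)$. With $\rho_s=\rho+s(\sigma-\rho)$, the quantity
$$
F(\sigma)-F(\rho)-s^{-1}\big[F(\rho_s)-F(\rho)\big]
$$
is nonnegative and increases, as $s\downarrow0$, to the integrand of (4). The bracket has nonnegative integral by minimality. Monotone convergence gives
$$
\int F(\sigma)-\int F(\rho)\ge D(\sigma|\rho). \tag{A1}
$$

For $n>0$, the result quoted in Sec. II applies to $\sigma_n/n$. By rearrangement [14] and uniqueness, $\sigma_n$ is radial and nonincreasing. For $k=1$, radial means even. We put $\sigma_0=0$, $\mu(0)=\mu(0^+)$ and
$$
R(n)^2=2\mu(n)/\gamma^2 .
$$

**Lemma 1.** *The function $e$ is $C^1$ and strictly convex, and $\sigma_n$ minimizes $E_\perp-\mu(n)\int\sigma$ over all $\sigma\ge0$. The functions $e(n)/n^2$ and $\mu(n)/n$ are nonincreasing, and $e(n)\le n\mu(n)$. For $0<n<m$,*
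$$
\sigma_n\le\sigma_m,\qquad \int W(\sigma_m-\sigma_n)\le\mu(m)(m-n). \tag{A2}
$$

*Proof.* Strict convexity of $E_\perp$ passes to $e$. The function $f(n)=e(n)/n$ is an infimum of affine functions of $n$, indexed by unit-mass profiles. It is therefore concave, and it is positive.

A convex function of the form $nf(n)$ with $f$ concave has no corners, so $e\in C^1$. Both $f/n$ and $\mu/n=f/n+f'$ are nonincreasing. The minimizing property and $e\le n\mu$ follow from convexity and $e(0)=0$.

Next, $E_\perp[\max(\sigma_n,\sigma_m)]+E_\perp[\min(\sigma_n,\sigma_m)]=e(n)+e(m)$. Use the maximum as a competitor for $\sigma_m$ and the minimum as a competitor for $\sigma_n$. Adding the two inequalities gives
$$
\big(\mu(m)-\mu(n)\big)\int(\sigma_n-\sigma_m)_+\le0,
$$
so $\sigma_n\le\sigma_m$.

Write $e=K+P+I+H$ for the kinetic, trap, contact and HOI energies of $\sigma_n$. Varying the amplitude and the width gives
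$$
n\mu=e+I+H,\qquad 2K-2P+kI+(k+2)H=0 .
$$
Hence $4P=(2-k)e+kn\mu-2I$. From $n$ to $m$, the energy $I$ does not decrease, and $e$ increases by at most $\mu(m)(m-n)$. Since $\mu/n$ is nonincreasing, $n\mu$ increases by at most $2\mu(m)(m-n)$. Thus $4P$ increases by at most $(2+k)\mu(m)(m-n)$, which proves (A2). ∎

**Lemma 2.** *For $n>0$ and every smooth radial function $f$,*
$$
\inf_{a\in\mathbb R}\int\sigma_n(f-a)^2\le CR(n)^2\int\sigma_n|\nabla f|^2 .
$$

*Proof.* Drop the argument $n$, and put $r=|y|$, $u=\sqrt\sigma$ and $w=-u'/u\ge0$. The stationary equation is
$$
(1+4\delta\sigma)\frac{-\nabla^2u}{u}=2(\mu-W-\beta\sigma)+4\delta\sigma w^2. \tag{A3}
$$
At the maximum $r=0$ it gives $\beta\sigma(0)\le\mu$. Choose $r_1$ with $\sigma(r_1)=\sigma(0)/2$, and set $\alpha^2=\mu/(1+2\delta\sigma(0))$.

*Step 1: $r_1$ is comparable to $R$.* For $r\le r_1$, Eq. (A3) gives
$$
\frac{-\nabla^2\sigma}\sigma=\frac{-2\nabla^2u}u-2w^2\le\frac{4\mu}{1+4\delta\sigma}\le4\alpha^2 .
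$$
Integrating twice yields $\sigma(0)/2\le2\alpha^2r_1^2\sigma(0)$, so $\alpha r_1\ge1/2$.

For $r_1\le r\le R/2$ we have $W\le\mu/4$ and $\beta\sigma\le\mu/2$. Hence (A3) gives $-\nabla^2u/u\ge\alpha^2/2$. The positive function $\tilde u=r^{(k-1)/2}u$ then satisfies $-\tilde u''\ge\alpha^2\tilde u/2$ on this interval. By Sturm comparison,
$$
R/2-r_1\le\sqrt2\,\pi/\alpha\le2\sqrt2\,\pi r_1 ,
$$
so $r_1\ge R/20$.

Since $P\le n\mu$, we have $\int(r^2-R^2)\sigma\,dy\le0$. If $r_1>R$, this implies
$$
\tfrac12\int_{R<r<r_1}(r^2-R^2)\,dy\le\int_{r<R}(R^2-r^2)\,dy ,
$$
which forces $r_1\le2R$ for $k=1,2$. Consequently
$$
1+4\delta\sigma\le2\mu/\alpha^2\le8\mu r_1^2\le32\mu R^2 .
$$

*Step 2: the tail.* For $r\ge2R$ we have $W-\mu\ge3\mu$. Since $-\nabla^2u/u=w'+(k-1)w/r-w^2$, Eq. (A3) gives
$$
w'\le2w^2-\frac3{16R^2}.
$$
If $w<1/(4R)$ at some such point, then $w'\le-1/(16R^2)$ from there on, until $w$ becomes negative. This is impossible. Hence $-\sigma'/\sigma\ge1/(2R)$ for $r\ge2R$.

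*Step 3: the inequality.* Let $r_0=R/20$ and $g=f-f(r_0)$. On $r\le r_0$ the weight lies between $\sigma(0)/2$ and $\sigma(0)$, so the Dirichlet Poincaré inequality on a ball applies to $g$.

For $r\ge r_0$, put $\nu=r^{k-1}\sigma$ and $Q(r)=\int_r^\infty\nu$. Monotonicity and Step 2 give $\sigma(s)\le\sigma(r)\exp[1-(s-r)/(2R)]$ for $s\ge r$. Therefore $Q\le CR\nu$. Integration by parts on $[r_0,s]$ gives
$$
\int g^2\nu\le2\int|gg'|Q\le CR\Big(\int g^2\nu\Big)^{1/2}\Big(\int g'^2\nu\Big)^{1/2}.
$$
Letting $s\to\infty$ completes the proof. ∎

**Lemma 3.** *For $0\le n<m$,*
$$
\|\sqrt{\sigma_m}-\sqrt{\sigma_n}\|^2+\delta\|\sigma_m-\sigma_n\|^2\le(\sqrt m-\sqrt n)^2+CR(m)^2\big(\mu(m)-\mu(n)\big)(m-n). \tag{A4}
$$

*Proof.* Let $n>0$ and $R=R(m)\ge R(n)$. By (A1) and the convexity of $e$,
$$
D(\sigma_m|\sigma_n)\le e(m)-e(n)-\mu(n)(m-n)\le\big(\mu(m)-\mu(n)\big)(m-n). \tag{A5}
$$
Define $\theta\in[0,\pi/2]$ by $\int\sqrt{\sigma_m\sigma_n}=\sqrt{mn}\cos\theta$. Then
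$$
\begin{aligned}
\|\sqrt{\sigma_m}-\sqrt{\sigma_n}\|^2-(\sqrt m-\sqrt n)^2&=2\sqrt{mn}\,(1-\cos\theta)\\
&\le2m\sin^2\theta=2\inf_a\|\sqrt{\sigma_m}-a\sqrt{\sigma_n}\|^2 .
\end{aligned}
$$
Lemma 2 with $f=\sqrt{\sigma_m/\sigma_n}$ bounds this by $CR^2D(\sigma_m|\sigma_n)$.

By (A2), $\eta=(\sigma_m-\sigma_n)/(m-n)$ is a probability density with $\int|y|^2\eta\le R^2$. At least half of its mass lies in $|y|\le\sqrt2R$, so $\|\eta\|^2\ge cR^{-k}$. Nash's inequality [14],
$$
\|\eta\|^{2+4/k}\le C\|\nabla\eta\|^2\|\eta\|_{L^1}^{4/k},
$$
then gives $\|\eta\|^2\le CR^2\|\nabla\eta\|^2$. Thus $\delta\|\sigma_m-\sigma_n\|^2\le CR^2D(\sigma_m|\sigma_n)$.

Equation (A5) now yields (A4). The case $n=0$ follows by letting $n\downarrow0$. ∎

## Appendix B: Derivation of the reduced equations

We prove Theorem 1. The minimizer $n_*$ exists because $U$ is confining and $e\ge0$ is continuous. It is unique by strict convexity.

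*Lower bound.* For a 3D density $\rho$, put $n=\int\rho\,dy$. The Cauchy-Schwarz inequality gives $|\nabla\sqrt n|^2\le\int|\nabla_z\sqrt\rho|^2dy$. By definition, $E_\perp[\rho(\cdot,z)]\ge e(n(z))$. Hence
$$
E[\rho]\ge E_{\rm red}[n]+\tfrac\delta2\|\nabla_z\rho\|^2,
$$
which proves the first inequality in (9).

*Bound on the local chemical potential.* By convexity, $n_*$ minimizes $E_{\rm red}-M\int n$ over all $n\ge0$ for some $M$. Lemma 1 gives $E_{\rm red}[(1+s)n_*]\le(1+s)^2E_*$ for $s>0$. Letting $s\downarrow0$ shows that $M\le2E_*$.

Suppose $n_*$ exceeded $\bar n=\inf\{n:\mu(n)>M\}$ on a set of positive measure. Then $\min(n_*,\bar n)$ would strictly lower $E_{\rm red}-M\int n$. Therefore
$$
\mu(n_*)\le2E_*,\qquad R(n_*)^2\le4E_*/\gamma^2. \tag{B1}
$$

*Translation estimate.* The argument for (A1), applied to the term $e(n)$ and using convexity of the other terms, gives for unit-mass $n$
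$$
E_{\rm red}[n]-E_*\ge\int\big[e(n)-e(n_*)-\mu(n_*)(n-n_*)\big]dz .
$$
Apply this to $n^\pm=n_*(\cdot\pm s)$, where $s\in\mathbb R^{3-k}$, and add the two inequalities. All translation-invariant terms cancel. After a change of variables,
$$
\int\big(\mu(n^+)-\mu(n_*)\big)(n^+-n_*)\,dz\le\int n_*\big[U(z+s)+U(z-s)-2U(z)\big]dz\le\Lambda|s|^2. \tag{B2}
$$

*Upper bound.* Apply (A4) to the pair $n_*(z)$, $n_*(z+s)$ and integrate over $z$. With $\Delta_sf=f(z+s)-f(z)$, Eqs. (B1) and (B2) give
$$
\|\Delta_s\sqrt{\rho_*}\|^2+\delta\|\Delta_s\rho_*\|^2\le\|\Delta_s\sqrt{n_*}\|^2+C\Lambda E_*\gamma^{-2}|s|^2 .
$$
Divide by $|s|^2$ and let $s\to0$ along each coordinate axis. The difference-quotient characterization of weak derivatives yields
$$
\|\nabla_z\sqrt{\rho_*}\|^2+\delta\|\nabla_z\rho_*\|^2\le\|\nabla\sqrt{n_*}\|^2+C\Lambda E_*\gamma^{-2}.
$$
The remaining terms of $E[\rho_*]$ sum to $\int[Un_*+e(n_*)]\,dz$. Hence
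$$
E_*\le E_g\le E[\rho_*]\le E_*+C\Lambda E_*\gamma^{-2}.
$$
This proves (9), and (A1) gives (10). ∎

## Appendix C: The quasi-1D ground state

The profile $\varrho_A$ is $C^{1,1}$ in $Y$, and direct calculation gives
$$
\tfrac12(|Y|^2-A)=\kappa\nabla_Y^2\varrho_A+g_A,\qquad \tfrac\kappa2\int|\nabla_Y\varrho_A|^2dY=p_A .
$$
Multiply the first identity by $\varrho$, integrate by parts and complete the square. The quantity (18) becomes
$$
G=\int\Big[\tfrac12(|Y|^2-A)\varrho+\tfrac\kappa2|\nabla_Y\varrho|^2\Big]dY+p_A. \tag{C1}
$$
Moreover,
$$
g_A\ge\tfrac14|Y|^2+\tfrac12A_-\quad\text{where }\varrho_A=0, \tag{C2}
$$
so $G\ge0$.

It follows that $\varrho_A$ minimizes the sum of the transverse trap and HOI energies at mass $n_A$, with minimum $3p_A$. In the original variables this is the lower bound in (14), and the minimizing profile is $\gamma^2(S-|y|^2)_+^2/(32\delta)$. Its kinetic and contact energies are $3n/S$ and $9\beta n^2/(10\pi S)$, which gives the upper bound.

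Let $\mathcal G=\int G\,dZ$. If $\varrho$ and $\varrho_A$ both have unit mass and $\varrho_A$ has bounded support, then
$$
\|\varrho-\varrho_A\|_{L^1}\le C(\mathcal G^{1/2}+\mathcal G). \tag{C3}
$$
Indeed, the left side equals $2\int(\varrho_A-\varrho)_+$, which involves only a bounded cylinder. Enlarge its cross-section to a disc $B$ containing an annulus $B'$ on which $\varrho_A=0$ and $g_A\ge1$. On each cross-section, Poincaré's inequality gives
$$
\|\varrho-\varrho_A\|_{L^1(B)}\le C\|\nabla_Y(\varrho-\varrho_A)\|_{L^2(B)}+C\int_{B'}\varrho\,dY .
$$
Integration over the bounded range of $Z$ proves (C3).

*Proof of Theorem 2.* Take $A=1-Z^2$, so that $\int n_A\,dZ=1$ and $\int p_A\,dZ=1/9$. By (C1), every probability density satisfies
$$
\mathcal E[\varrho]=\frac7{18}+\mathcal G+\frac{h^2}2\|\nabla_\varepsilon\sqrt\varrho\|^2+\frac{\kappa\varepsilon^2}2\|\partial_Z\varrho\|^2+\frac b2\|\varrho\|^2. \tag{C4}
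$$
For $\varrho_0$ we have $\mathcal G=0$. The function $\sqrt{\varrho_0}$ is Lipschitz, and
$$
\tfrac12\|\nabla_Y\sqrt{\varrho_0}\|^2=\tfrac74,\qquad \tfrac\kappa2\|\partial_Z\varrho_0\|^2=\tfrac19 .
$$
Since $b+\varepsilon^2=o(h^2)$, it follows that
$$
\mathcal E[\varrho_g]\le\tfrac7{18}+\tfrac74h^2+o(h^2).
$$
Thus $\mathcal G\le Ch^2$ for $\varrho_g$, and (C3) gives the density estimate in (a).

In particular, $\sqrt{\varrho_g}\to\sqrt{\varrho_0}$ in $L^2$. Lower semicontinuity gives $\liminf\frac12\|\nabla_Y\sqrt{\varrho_g}\|^2\ge\frac74$. Together with (C4), this proves (13).

For (b), suppose a product probability density lies at $L^1$ distance $s$ from $\varrho_0$. Each factor is then within $s$ of the corresponding marginal of $\varrho_0$. Hence $\varrho_0$ is within $3s$ of the product of its own marginals. These two fixed densities differ, because one is supported on an ellipsoid and the other on a cylinder. So $s$ has an absolute positive lower bound, and by (C3) so does $\mathcal G$. Both claims now follow from (a) and (C4).

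For (c), the first inequality in (9) and lower semicontinuity give
$$
E_g-E_*\ge\frac{\ell^2}{\gamma^2}\,\frac\kappa2\|\partial_Z\varrho_g\|^2\ge\frac{\ell^2}{\gamma^2}\Big(\frac19-o(1)\Big).
$$
It remains to divide by $E_*\le E_g\sim7\ell^2/18$. ∎

For the initial state in (21), take $A=\omega^2(\lambda(0)^2-Z^2)$ and the axial potential $\omega^2Z^2/2$. Identity (C4) holds with a different constant in place of $7/18$. Comparison with $\varrho_A$ shows that the remaining terms sum to $O(h^2)$. Modifying $A$ outside the cloud changes $g_A$ by at most a bounded factor. Hence $\mathcal H(0)=O(h^2)=O(\gamma^{-2/7})$.

## Appendix D: The quasi-1D dynamics

We prove Theorem 3 by the modulated energy method [15]. The additional ingredient is a small transverse test velocity. It converts the axial stress into exactly one third of the transverse energy, which allows the estimate to close.

Identities below are understood after integration in time. The balance laws of (16) are
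$$
\begin{aligned}
\frac d{dt}\int\varrho f&=\int\big[\varrho f_t+\varepsilon^{-1}J\cdot\nabla_\varepsilon f\big],\\
\frac d{dt}\int J\cdot X&=\int\Big[J\cdot X_t-\varepsilon^{-1}\varrho\,(X_Y\cdot Y+\varepsilon X_ZZ)\\
&\qquad+B:\big(h^2\mathrm{Re}\,\nabla_\varepsilon\Psi\otimes\nabla_\varepsilon\bar\Psi+\kappa\nabla_\varepsilon\varrho\otimes\nabla_\varepsilon\varrho\big)\\
&\qquad+\tfrac12\,\mathrm{tr}B\,\big(b\varrho^2+\kappa|\nabla_\varepsilon\varrho|^2\big)+\big(\tfrac{h^2}4+\kappa\varrho\big)\nabla_\varepsilon\varrho\cdot\nabla_\varepsilon\mathrm{tr}B\Big].
\end{aligned}\tag{D1}
$$
Here $B=\varepsilon^{-1}\nabla_\varepsilon X$. The vector field $X$ is smooth with compact support, and $f$ is smooth and bounded with bounded derivatives.

By (C1),
$$
\mathcal H=\mathcal E-\int J_Zv+\frac12\int\varrho\,(v^2-A-Z^2)+\int p_A\,dZ. \tag{D2}
$$
The functions $v$ and $A+Z^2$ are bounded, and $\|J\|_{L^1}\le\sqrt{2\mathcal E}$. Thus $\mathcal H(0)\le1$ implies $\mathcal E(t)\le\mathcal E(0)\le C$. Nash's inequality in the variables $(Y,Z/\varepsilon)$ then gives
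$$
\|\varrho\|^{5/3}\le C\varepsilon^{-1/3}\|\nabla_\varepsilon\varrho\|,\qquad\text{so}\qquad\|\varrho\|\le C\varepsilon^{-1/5}. \tag{D3}
$$

Let $\chi$ be a smooth cutoff equal to $1$ on the unit disc. Choose
$$
X=(\varepsilon a\xi,\ v),\qquad a=-v_Z/6,\qquad \xi=Y\chi(\sqrt\varepsilon\,Y).
$$
The diagonal blocks of $B$ are $a\nabla_Y\xi$ and $v_Z$. The error terms in the momentum law are estimated as follows.

1. The quantities $X_Y$ and $\partial_tX_Y$, and the off-diagonal part of $B$, are $O(\varepsilon^{1/2})$. By the energy bound they contribute $O(\varepsilon^{1/2})$.
2. Since $\nabla_\varepsilon\mathrm{tr}B=O(\varepsilon^{1/2})$, the last term in (D1) is $O(\varepsilon^{3/10})$ by (D3).
3. Terms containing $h^2|\nabla_Y\Psi|^2$, $\varepsilon^2|\partial_Z\varrho|^2$ or $b\varrho^2$ are $O(\mathcal H)$.
4. In the transverse trap and HOI terms, replacing $\xi$ by $Y$ costs $O(\mathcal H)$. Indeed, $\varrho_A=0$ and (C2) holds wherever $\xi\ne Y$.

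After this replacement, the transverse trap and HOI terms combine to
$$
-a|Y|^2\varrho+\kappa\big(2a+\tfrac12v_Z\big)|\nabla_Y\varrho|^2=\tfrac13v_Z\Big(\tfrac12|Y|^2\varrho+\tfrac\kappa2|\nabla_Y\varrho|^2\Big).
$$
Therefore
$$
\begin{aligned}
\frac d{dt}\int J\cdot X=\int\Big[&J_Zv_t-\varrho vZ+\varepsilon^2h^2v_Z|\partial_Z\Psi|^2\\
&+\tfrac16v_Z\big(|Y|^2\varrho+\kappa|\nabla_Y\varrho|^2\big)\Big]+O(\mathcal H+\varepsilon^{3/10}).
\end{aligned}\tag{D4}
$$

Let $q_1$ and $q_2$ be the left sides of the two equations in (17). They are smooth, have compact support, and vanish where $A\ge0$. Since the zeros of $A$ are simple,
$$
|q_1|+|q_2|^2\le CA_- .
$$
The first equation in (17) also gives $\frac d{dt}\int p_A\,dZ=-\frac13\int v_Zp_A\,dZ$.

Put $\Phi=(\varepsilon h\partial_Z-iv)\Psi$, so that $\varepsilon^2h^2|\partial_Z\Psi|^2=|\Phi|^2+2vJ_Z-\varrho v^2$. Combine (D2), (D4), (C1) and the mass law with $f=(v^2-A-Z^2)/2$. The result is
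$$
\begin{aligned}
\frac d{dt}\Big(\mathcal H-\mathcal E-\int J_Y\cdot X_Y\Big)={}&-\int v_Z|\Phi|^2-\frac13\int v_ZG\,dZ\\
&-\int(J_Z-\varrho v)q_2-\frac12\int\varrho q_1+O(\mathcal H+\varepsilon^{3/10}).
\end{aligned}
$$
We have $|J_Z-\varrho v|\le\sqrt\varrho\,|\Phi|$, and $\int\varrho A_-\le2\mathcal H$ by (C2). Every displayed term on the right is therefore $O(\mathcal H)$. Since $\mathcal E(t)\le\mathcal E(0)$ and $\int J_Y\cdot X_Y=O(\varepsilon^{1/2})$,
$$
\mathcal H(t)\le\mathcal H(0)+C\varepsilon^{3/10}+C\int_0^t\mathcal H(s)\,ds .
$$
Gronwall's inequality, (C3) and $\|J_Z-\varrho v\|_{L^1}\le\|\Phi\|$ give (20). ∎

## Appendix E: The quasi-2D energy

We prove Theorem 4. Let $n_G$ minimize (22). A smooth trial density of width $\gamma^{3/8}$ shows that $E_G-\gamma/2\le C\gamma^{3/4}$. Hence half of the mass of $n_G$ lies in a disc of area $C\gamma^{3/4}$, and Hölder's inequality gives
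$$
\int n_G^3\,dz\ge c\gamma^{-3/2}.
$$
Truncation does not increase the $\delta_2$ term, so the argument for (B1) applies to (22). It gives $\beta_2n_G\le2(E_G-\gamma/2)$, and thus $n_G\le C\gamma^{-3/4}$.

Test (5) with a Gaussian proportional to $\exp(-\gamma y^2/s^2)$. With $\tau=\delta n\sqrt{\gamma/2\pi}$,
$$
e(n)\le\frac{\gamma n}4(s^2+s^{-2})+\frac{\beta n^2}{2s}\sqrt{\frac\gamma{2\pi}}+\frac{\gamma n\tau}{2s^3}.
$$
Choose $s=1+\tau/2$. The first and last terms sum to $\gamma n\big[\frac12+\frac\tau2-\frac{\tau^2}2+O(\tau^3)\big]$. For small $\tau$, it follows that
$$
e(n)\le\frac{\gamma n}2+\frac{\beta_2}2n^2-\frac{\delta^2\gamma^2}{8\pi}n^3 .
$$
This applies to $n=n_G(z)$ for large $\gamma$, because then $\tau\le C\gamma^{-1/4}$. Consequently
$$
E_*\le E_{\rm red}[n_G]\le E_G-c\gamma^{1/2}.
$$
In particular $E_*\le C\gamma$, so Theorem 1 gives $0\le E_g-E_*\le C/\gamma$. Together, these bounds prove the theorem. ∎
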